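\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\def\TC{\operatorname{TC}}
\def\F{\operatorname{Conf}}
\def\cat{\operatorname{cat}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lema}[proposition]{Lemma}

\title{Topological complexity of collision-free motion planning on simply connected four-manifolds and highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any number of points, we determine the Lusternik--Schnirelmann category of the ordered configuration spaces of every closed simply connected $4$-manifold, and their higher topological complexity for all but finitely many such manifolds. We obtain the same formulas for smooth $(k-1)$-connected $2k$-manifolds: the first in all cases, and the second whenever the middle Betti number is at least seven.
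\end{abstract}

\tableofcontents

\section{Introduction}

The collision-free states of $n$ labelled particles on a manifold $M$ form the ordered configuration space
$$\F(M,n)=\{(x_1,\ldots,x_n)\in M^n\;\colon\,x_i\neq x_j\mbox{ for }i\neq j\}.$$
The complexity of planning motions in this space is well understood when $M$ is a Euclidean space or an orientable surface. This paper deals with closed manifolds of higher dimension, mainly the simply connected $4$-manifolds and their analogues, the $(k-1)$-connected $2k$-manifolds.

\medskip
We use the reduced versions of all invariants. The category $\cat(X)$ of a path-connected space $X$ is the least $N$ such that $X$ is covered by $N+1$ open sets, each null-homotopic in $X$. For $s\geq2$, the $s$-th topological complexity $\TC_s(X)$ is the least $N$ such that $X^s$ is covered by $N+1$ open sets, on each of which one can choose continuously a path visiting the $s$ given points in order at fixed times. The case $s=2$ is due to Farber~\cite{Fa} and the general case to Rudyak~\cite{Ru}. For the spaces considered here, \cite{BGRT} and the product inequality for category give
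\begin{equation}\label{tccat}
\TC_s(X)\leq\cat(X^s)\leq s\cat(X).
\end{equation}

\medskip
The category of $\F(\mathbb{R}^d,n)$ was found by Roth~\cite{Ro}, and its topological complexities were found in~\cite{FY,FG,GGr}. Orientable surfaces were treated by Cohen and Farber~\cite{CF} for $s=2$, and by Gonz\'alez and Guti\'errez~\cite{GGu} for all $s$. In higher dimensions, Ipanaque Zapata computed $\cat$ and $\TC_2$ for \emph{two} points in a complex projective space~\cite{Za1}, and in the product of a Euclidean space with certain compact Lie groups~\cite{Za2}. At the end of~\cite{Za1} he posed the problem of computing the topological complexity for three or more points, on projective spaces and, more generally, on smooth complex projective varieties.

\medskip
Our main theorem has no upper restriction on the number of points.

\begin{theo}\label{main}
Let $k,n\geq2$, and let $M$ be a closed $(k-1)$-connected topological $2k$-manifold, assumed to be smooth if $k\geq3$. Let $b$ be the rank of $H^k(M;\mathbb{Z})$. Then
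$$
\cat(\F(M,n))=\begin{cases}
\,n-1,&\mbox{if $b=0$;}\\
\,n+1,&\mbox{if $b\geq1$.}
\end{cases}
$$
Moreover,
$$\TC_s(\F(M,n))=s(n+1)\quad\mbox{for all }s\geq2$$
in each of the following cases:
\begin{itemize}
\item[(a)] $k=2$, and either $b\geq5$, or $b\geq3$ and the intersection form is indefinite;
\item[(b)] $k$ is odd and $b\geq4$;
\item[(c)] $k\geq4$ is even and $b\geq7$.
\end{itemize}
\end{theo}

By Freedman's classification~\cite{Fr}, item~(a) omits only finitely many closed simply connected $4$-manifolds. It solves Ipanaque Zapata's problem for all simply connected projective surfaces with $b_2\geq3$, since their intersection forms are indefinite by the Bogomolov--Miyaoka--Yau inequality. We do not determine $\TC_s$ in all the remaining cases. In particular, for three or more points in $\mathbb{C}\mathrm{P}^2$ we obtain only the category. Section~\ref{small} says exactly what is left.

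\medskip
Neither half of the argument for surfaces suffices here. The upper bound for surfaces comes from the homotopy dimension. For a simply connected $4$-manifold with $b\geq1$, the homotopy dimension of $\F(M,n)$ is $3n$, which gives only $\cat\leq3n/2$. The lower bound for surfaces uses rational classes pulled back from $M^n$. For even $k$ and $n>b+1$, all such classes of the required degree vanish. We replace them with mod~$2$ classes, which we detect by mapping $M$ to a $2$-adic sphere.

\medskip
Our upper bound needs no connectivity hypothesis, and it is sharp well beyond the setting of Theorem~\ref{main}.

\begin{theo}\label{morse}
Let $m,n\geq2$. Suppose that a closed connected smooth manifold $M$ has a Morse function with one local minimum, one local maximum and exactly $m+1$ critical values. Then, for all $s\geq2$,
$$\cat(\F(M,n))\leq(m-1)n+1\quad\mbox{and}\quad\TC_s(\F(M,n))\leq s\big((m-1)n+1\big).$$
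If $T$ is a product of $m$ spheres of positive dimensions, the first inequality is an equality for $M=T$, and both are equalities for $M=T\#T$.
\end{theo}

\section{Upper bounds}\label{upper}

{\bf Decompositions in stages.} Let $M$ be a closed connected $d$-manifold, with $d\geq2$, and let $m\geq2$. An \emph{$m$-stage decomposition} of $M$ is a filtration
$$W_0\subset W_1\subset\cdots\subset W_{m-1}\subset W_m=M$$
by compact codimension-zero submanifolds with the following properties.
\begin{itemize}
\item $W_0$ is a disc.
\item For $1\leq j\leq m-1$, the manifold $W_j$ is obtained from $W_{j-1}$ by attaching finitely many pairwise disjoint handles $D^\lambda\times D^{d-\lambda}$ along $S^{\lambda-1}\times D^{d-\lambda}$. The index $\lambda$ may depend on the handle, and $1\leq\lambda\leq d-1$.
\item The \emph{cap} $C=M-\operatorname{int}W_{m-1}$ is a disc. If $d=4$, $m=2$ and all handles have index $2$, we allow $C$ to be any compact contractible manifold.
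\end{itemize}

A Morse function as in Theorem~\ref{morse} gives an $m$-stage decomposition. Every manifold in Theorem~\ref{main} has a $2$-stage decomposition. For $k\geq3$ this is Smale's theorem on minimal handle decompositions~\cite{Sm}. For $k=2$ it follows from~\cite[Theorem~1.5 and its proof]{Fr}: every closed simply connected topological $4$-manifold is obtained by attaching $2$-handles to $D^4$ and then capping the boundary, a homology sphere, with a compact contractible manifold. So, in view of~(\ref{tccat}), all our upper bounds except the one for $b=0$ follow from the next result.

\begin{proposition}\label{upperprop}
If $M$ has an $m$-stage decomposition, then
$$\cat(\F(M,n))\leq(m-1)n+1.$$
\end{proposition}

Write $X=\F(M,n)$. This is a connected manifold, and the Fadell--Neuwirth fibrations~\cite{FN} show that it has the homotopy type of a finite complex.

\medskip\noindent{\bf The cap.} We first arrange that the particles enter $C$ one at a time.

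\begin{lema}\label{cap}
There are a finite complex $K$ and a homotopy equivalence $\kappa\colon K\to X$ such that every configuration in $\kappa(K)$ has at most one point in $C$.
\end{lema}

\begin{proof}
Start with any homotopy equivalence $\kappa\colon K\to X$ from a finite complex, and fix a metric on $M$. By compactness, there is $\delta>0$ such that the points of each configuration in $\kappa(K)$ are at distance at least $\delta$ from one another. If $C$ is a disc, choose a homeomorphism $\psi$ of $M$ for which $\psi(C)$ has diameter less than $\delta$, and apply $\psi^{-1}$ to all points.

In the remaining case, $d=4$, the cap is contractible and $M-C$ is simply connected. Let $X'\subseteq X$ be the open set of configurations with at most one point in $C$. It is enough to prove that the inclusion of $X'$ is a homotopy equivalence.

We have $X=M^n-\bigcup D_{ij}$ and $X'=M^n-\bigcup D'_{ij}$, where
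$$D_{ij}=\{x\colon x_i=x_j\}\quad\mbox{and}\quad D'_{ij}=D_{ij}\cup\{x\colon x_i,x_j\in C\}.$$
An intersection of sets $D'_{ij}$ is a product of spaces $M\cup_CC^r\subseteq M^r$, with $M$ embedded diagonally. The corresponding intersection of the sets $D_{ij}$ is the product of these diagonal copies of $M$. Since $C$ and $C^r$ are contractible, the inclusion of the second intersection in the first induces an isomorphism in \v{C}ech cohomology. By Mayer--Vietoris, the same holds for $\bigcup D_{ij}\subseteq\bigcup D'_{ij}$. Duality in $M^n$ now gives $H_*(X';\mathbb{Z})\cong H_*(X;\mathbb{Z})$.

Configuration spaces of a simply connected $4$-manifold are simply connected, so it remains to check that $X'$ is simply connected. Let $\rho\colon M\to[0,1]$ be $0$ on $C$, the collar coordinate on a collar $\partial W_1\times[0,1]$ in $W_1$, and $1$ elsewhere. Then $X'$ is the union of the simply connected open set $X_0=\F(M-C,n)$ and the pairwise disjoint open sets
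$$X_i=\{x\in X\colon\rho(x_i)<\rho(x_j)\mbox{ for all }j\neq i\},\qquad1\leq i\leq n.$$
Rescaling the collar shows that $X_i\simeq\F(M-C,n-1)\times C$, which is simply connected, and that $X_0\cap X_i\simeq\F(M-C,n-1)\times\partial C$, which is connected. Van Kampen's theorem finishes the proof.
\end{proof}

\noindent{\bf A map with null-homotopic fibres.} The following is a form of the classical dimension bound for category; compare~\cite[Chapter~1]{CLOT}.

\begin{lema}\label{fibres}
Let $\kappa\colon K\to X$ be a homotopy equivalence from a finite complex, and let $\phi\colon K\to\Pi$ be a map to a compact polyhedron of dimension $N$. If $\kappa$ is null-homotopic on every fibre of $\phi$, then $\cat(X)\leq N$.
\end{lema}

\begin{proof}
Since $X$ is an ANR, $\kappa$ is null-homotopic on a neighbourhood of each fibre. Since $\phi$ is closed, $\Pi$ is covered by open sets $V$ such that $\kappa$ is null-homotopic on $\phi^{-1}(V)$. Triangulate $\Pi$ so finely that each open star lies in one of these sets. For $0\leq r\leq N$, let $V_r$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $r$-simplices. This is a disjoint union and $X$ is path-connected, so $\kappa$ is null-homotopic on $\phi^{-1}(V_r)$. Pull these $N+1$ open sets back to $X$ by a homotopy inverse of $\kappa$.
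\end{proof}

The contractions in the next proof separate particles by levels, as is done for Euclidean configuration spaces in~\cite{Ro,MT}.

\begin{proof}[Proof of Proposition~\ref{upperprop}]
The attaching regions of the handles of the first stage are disjoint proper closed subsets of the connected sphere $\partial W_0$, so they do not cover it. We may therefore identify $W_0$ with $[0,1]^{d-1}\times[-1,0]$ so that these regions lie in the face $[0,1]^{d-1}\times\{0\}$. Write $(u,v)\in D^\lambda\times D^{d-\lambda}$ for the coordinates on a handle, and define $h_j\colon W_j\to[-1,1]$ as follows.
\begin{itemize}
\item $h_1$ is the last coordinate on $W_0$, and is $1-|u|$ on the handles of the first stage.
\item For $2\leq j\leq m-1$, the function $h_j$ is $0$ on $W_{j-1}$, and is $1-|u|$ on the handles of the $j$-th stage.
\item $h_m$ is any continuous function which is $0$ on $W_{m-1}$ and positive elsewhere.
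\end{itemize}
Extend each $h_j$ continuously to $M$, and put $h=(h_1,\ldots,h_m)\colon M\to[-1,1]^m$. A point $x$ lies in $W_j-W_{j-1}$ exactly when $j$ is the largest index with $h_j(x)>0$, and it lies in $W_0$ exactly when there is no such index.

Let $\Pi\subset([-1,1]^m)^n$ consist of the tuples $(p_1,\ldots,p_n)$ in which at most one $p_i$ has non-zero last coordinate. This is a polyhedron of dimension $(m-1)n+1$. If $\kappa$ is as in Lemma~\ref{cap}, then $h^{\times n}\circ\kappa$ maps $K$ into $\Pi$. By Lemma~\ref{fibres}, it suffices to show that, for each $p\in\Pi$, the set
$$\Phi=\{x\in X\colon h(x_i)=p_i\mbox{ for all }i\}$$
is null-homotopic in $X$.

The value $p_i$ determines the stage containing $x_i$, and the handle containing $x_i$ is locally constant on $\Phi$. After splitting $\Phi$ into finitely many open and closed subsets, we may assume that each particle lies in a prescribed \emph{piece}. The pieces are $W_0$, the subsets $\{|u|<1\}$ of the handles, and $\operatorname{int}C$. They are pairwise disjoint. So it is enough to move the particles of each piece to constant positions, within that piece and without collisions.

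\smallskip
\emph{The cap.} It contains at most one particle, and $\operatorname{int}C$ is contractible.

\smallskip
\emph{The disc $W_0$.} The heights $t_i=h_1(x_i)$ are constant on $\Phi$. Choose pairwise distinct $t'_i\in(-1,0)$ such that $t_i<t_j$ implies $t'_i<t'_j$. Move $x_i$ vertically, at constant speed, to height $t'_i$. At every positive time the heights are distinct. Then move all particles horizontally to a fixed vertical line.

\smallskip
\emph{A handle.} Write $x_i=(u_i,v_i)$. The radii $r_i=|u_i|<1$ are constant on $\Phi$. Choose pairwise distinct $r'_i\in(0,1)$ such that $r_i<r_j$ implies $r'_i<r'_j$. Move $u_i$ radially, at constant speed, to radius $r'_i$, using a fixed ray if $r_i=0$. At every positive time the radii are distinct. Next move the $v_i$ linearly to pairwise distinct constant points of $D^{d-\lambda}$, which is possible as $d-\lambda\geq1$. The distinct radii prevent collisions. Finally move every $u_i$ linearly to $0$. Now the distinct $v$-coordinates prevent collisions.
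\end{proof}

\section{Category via planetary configurations}\label{category}

From now on, cohomology has coefficients in a field $\mathbb{F}$ unless others are indicated, $M$ is $\mathbb{F}$-oriented, and $\omega\in H^d(M)$ is the orientation class. For $a\in H^*(M)$, we write $a_i$ for its pull-back along the projection to the $i$-th particle.

\medskip
To bound the category from below, we restrict to configurations in which all particles stay near the first one. The classes we use on this subspace need not extend to $\F(M,n)$. Even so, they vanish on every subset that is null-homotopic in $\F(M,n)$, and this is all that the cup-length argument requires. Compare the category weight of Fadell and Husseini~\cite{FH}.

\begin{proposition}\label{catlower}
Let $M$ be a closed simply connected $d$-manifold, with $d\geq3$, whose Euler characteristic is zero in $\mathbb{F}$. If $\omega$ is a product of $\ell\geq2$ classes of positive degree, then $\cat(\F(M,n))\geq\ell+n-1$.
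\end{proposition}

\begin{proof}
By Kister's theorem~\cite{Ki}, the diagonal of $M\times M$ has an open neighbourhood $E$ such that the first projection $E\to M$ is an $\mathbb{R}^d$-bundle whose zero section is the diagonal. Put $E_0=E\cap\F(M,2)$. The Thom class in $H^d(E,E_0)$ restricts to $\chi(M)\omega=0$ on $E$. So it is the coboundary of a class $g\in H^{d-1}(E_0)$, and $g$ restricts to a generator on each fibre $\mathbb{R}^d-0$. The Mayer--Vietoris coboundary for $M\times M=E\cup\F(M,2)$ sends $g$, up to sign, to the class $\Delta\in H^d(M\times M)$ dual to the diagonal. Since $\omega$ is decomposable, the K\"unneth formula shows that $\Delta$ is a sum of products of classes of positive degree.

We claim that $f^*g=0$ for every map $f\colon Z\to E_0$ that is null-homotopic in $\F(M,2)$. The first coordinate of such a map is null-homotopic in $M$, so $f$ is also null-homotopic in $E$. The two null-homotopies give a map $\widetilde f\colon\Sigma Z\to M\times M$ from the unreduced suspension, taking one cone into $E$ and the other into $\F(M,2)$. By naturality of the coboundary, the suspension of $f^*g$ is $\pm\widetilde f^*\Delta$. This is zero because products of classes of positive degree vanish on a suspension, and the claim follows.

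Now let
$$Y=\{x\in\F(M,n)\colon(x_1,x_j)\in E\mbox{ for }2\leq j\leq n\},$$
and let $g_{1j}\in H^{d-1}(Y)$ be the pull-back of $g$ along $x\mapsto(x_1,x_j)$. The first projection $Y\to M$ is a bundle with fibre $\F(\mathbb{R}^d-0,n-1)$, whose cohomology vanishes above degree $(d-1)(n-1)$. The product $g_{12}\cdots g_{1n}$ has that degree. It is non-zero on the fibre, since it evaluates to $\pm1$ on the product of $n-1$ concentric spheres. The upper right corner of the Serre spectral sequence survives, so
\begin{equation}\label{corner}
\omega_1\,g_{12}\cdots g_{1n}\neq0\quad\mbox{in }H^*(Y).
\end{equation}

Factoring $\omega_1$, we write~(\ref{corner}) as a product of $\ell+n-1$ classes. If an open set $U$ is null-homotopic in $\F(M,n)$, then each of these classes vanishes on $Y\cap U$. This holds for the factors of $\omega_1$ because they come from $\F(M,n)$, and for the $g_{1j}$ by the claim. If $\ell+n-1$ such sets covered $\F(M,n)$, the product~(\ref{corner}) would come from $H^*(Y,Y)=0$. So at least $\ell+n$ sets are needed.
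\end{proof}

\begin{proof}[Proof of the formula for the category in Theorem~\ref{main}]
Suppose $b\geq1$. If $k$ is even, then $\chi(M)=2+b\geq3$. If $k$ is odd, then $\chi(M)=2-b$ is even. In both cases some prime $p$ divides $\chi(M)$. The intersection form is unimodular, so over $\mathbb{F}_p$ the class $\omega$ is a product of two classes of degree $k$. Propositions~\ref{upperprop} and~\ref{catlower} give $\cat(\F(M,n))=n+1$.

If $b=0$, then $M$ is homeomorphic to $S^d$ with $d=2k\geq4$, and there is a fibration $\F(\mathbb{R}^d,n-1)\to\F(M,n)\to S^d$. The total space is $(d-2)$-connected and has homotopy dimension at most $(d-1)(n-1)+1$, so its category is at most $n-1$. For the converse, work over $\mathbb{F}_2$. The proof of~(\ref{corner}) did not use the decomposability of $\omega$, so $\omega_1\neq0$ in $H^*(\F(M,n))$. Hence all classes of degree $d-1$ on the fibre transgress to zero, and extend to the total space. Some product of $n-2$ of them is non-zero in the top degree of the fibre. Multiplying by $\omega_1$ gives a non-zero product of length $n-1$.
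\end{proof}

\section{Zero divisors via spherical classes}\label{zero}

An $s$-th zero divisor of a space $X$ is an element of the kernel of the multiplication $H^*(X)^{\otimes s}\to H^*(X)$. The length of any non-zero product of such elements is a lower bound for $\TC_s(X)$; see~\cite[Proposition~3.4]{Ru}. When $s=2$ we simply say zero divisor, and we write $\bar a=a\otimes1-1\otimes a$. The following standard observation reduces our task to that case.

\begin{lema}\label{higher}
Suppose that $H^*(X)$ contains a non-zero product $y=y_1\cdots y_N$ of homogeneous classes of positive degree, and that $H^*(X)^{\otimes2}$ contains a non-zero product $z$ of $2N$ zero divisors. Then $\TC_s(X)\geq sN$ for all $s\geq2$.
\end{lema}

\begin{proof}
Let $y_r^{(t)}\in H^*(X)^{\otimes s}$ be the class $y_r$ placed in the $t$-th tensor factor. Multiply $z\otimes1\otimes\cdots\otimes1$ by the $(s-2)N$ elements $y_r^{(t)}-y_r^{(1)}$, for $1\leq r\leq N$ and $3\leq t\leq s$. The component of the result having degree $\deg y$ in each of the last $s-2$ factors is $\pm z\otimes y\otimes\cdots\otimes y\neq0$.
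\end{proof}

Our zero divisors come from the image of $H^*(M^n)$ in $H^*(\F(M,n))$, and we test their product on a small quotient of that image. This is the method used for surfaces in~\cite{CF,GGu}, where the key point is the independence of two classes of the form $\omega_1u_2\cdots u_n$. There the image is known from Totaro's theorem~\cite{To} on the rational cohomology of configuration spaces of projective varieties. That theorem does not cover our manifolds or our coefficients, so we construct the detecting homology classes directly.

\medskip
Let $D(M)=M^n-\F(M,n)$ be the union of the diagonals. Duality gives $H_q(\F(M,n))\cong H^{dn-q}(M^n,D(M))$. Thus a class $e\in H^*(M^n)$ vanishes on $D(M)$ if and only if its Poincar\'e dual comes from $H_*(\F(M,n))$. If $e$ and $e'$ both vanish on $D(M)$, evaluation on these homology classes gives two tests:
\begin{itemize}
\item[(T1)] If $y\in H^*(M^n)$ and $ye$ is a non-zero class of top degree, then $y$ is non-zero on $\F(M,n)$.
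\item[(T2)] If $z\in H^*(M^n)^{\otimes2}$ and $z(e\otimes e')$ is a non-zero class of top degree, then $z$ is non-zero on $\F(M,n)\times\F(M,n)$.
\end{itemize}

To use naturality with targets that are not manifolds, we define, for any space $S$, a simplicial set $\mathcal{D}(S)\subseteq\operatorname{Sing}(S)^n$ as the union of the simplicial diagonals. Every intersection of these diagonals is a power of $\operatorname{Sing}(S)$. By Mayer--Vietoris and K\"unneth, the functor $\mathcal{D}$ therefore preserves $\mathbb{F}$-homology equivalences. For a closed manifold $M$, all unions of partial diagonals are compact ANRs, so Mayer--Vietoris also gives $H^*(D(M))\cong H^*(\mathcal{D}(M))$.

\medskip
Let $r\geq1$. Call $c\in H^r(M)$ \emph{spherical} if there are an $\mathbb{F}$-homology equivalence $S^r\to S$ and a map $f\colon M\to S$ such that $c$ is the pull-back of a generator of $H^r(S)$. We use this term only when $r$ is odd or $\mathbb{F}$ has characteristic $2$.

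\begin{lema}\label{cycle}
If $c$ is spherical then, for suitable signs, the class
$$e(c)=\sum_{i=1}^n\pm\prod_{j\neq i}c_j\;\in H^*(M^n)$$
vanishes on $D(M)$.
\end{lema}

\begin{proof}
First let $M=S^r$, and let $c$ be a generator. Let $V$ be the space of orthonormal pairs $(x,v)$ in $\mathbb{R}^{r+1}$, and map it to $\F(S^r,n)$ by
$$(x,v)\longmapsto\big(\cos(j/n)\,x+\sin(j/n)\,v\big)_{1\leq j\leq n}.$$
As a map to $(S^r)^n$, this is homotopic to the projection $V\to S^r$ followed by the diagonal embedding. The Euler number $1+(-1)^r$ of the sphere bundle $V\to S^r$ is zero in $\mathbb{F}$, so the fundamental class of $S^r$ lifts to $H_r(V)$. Hence the class of the diagonal sphere in $(S^r)^n$ comes from $H_r(\F(S^r,n))$. This class is the sum of the classes of the $n$ coordinate spheres. Its Poincar\'e dual has the form $e(c)$, up to a non-zero scalar, and vanishes on $D(S^r)$.

In general, let $c=f^*\sigma$ with $\sigma$ a generator of $H^r(S)$. By the first part and the homology equivalence $\mathcal{D}(S^r)\to\mathcal{D}(S)$, the class $e(\sigma)$ vanishes on $\mathcal{D}(S)$. The map $f^{\times n}$ takes $\mathcal{D}(M)$ into $\mathcal{D}(S)$ and pulls $e(\sigma)$ back to $e(c)$.
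\end{proof}

\begin{proposition}\label{criterion}
Let $m,n\geq2$ and $N=(m-1)n+1$. Suppose that $\omega=cu$, where $c$ is spherical and $u$ is a product of $m-1$ homogeneous classes of positive degree. Then $\cat(\F(M,n))\geq N$.

Suppose in addition that there are a spherical class $c'$ and a homogeneous class $u'$ with $c'u'=\omega$ and $cu'=c'u=0$, and that $H^*(M)^{\otimes2}$ contains
\begin{itemize}
\item[(i)] elements $Q=\pm\,\omega\otimes u\pm u\otimes\omega$ and $Q'=\pm\,\omega\otimes u'\pm u'\otimes\omega$, each a product of $2m-1$ zero divisors;
\item[(ii)] a homogeneous product $P$ of $2m-2$ zero divisors with $P(c\otimes c')=\pm\,\omega\otimes\omega$.
\end{itemize}
Then $\TC_s(\F(M,n))\geq sN$ for all $s\geq2$.
\end{proposition}

\begin{proof}
The class $y=\omega_1u_2\cdots u_n$ is a product of $m+(m-1)(n-1)=N$ classes of positive degree. Only the summand $i=1$ of $e(c)$ has non-zero product with $y$, and that product is $\pm\omega_1\cdots\omega_n$. By Lemma~\ref{cycle} and~(T1), $y$ is non-zero on $\F(M,n)$. This proves the first assertion.

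For $R\in H^*(M)^{\otimes2}$, let $R_t\in H^*(M^n)^{\otimes2}$ be its pull-back to the $t$-th particle in both tensor factors. The element
$$z=Q'_1\,Q_2\,P_3\cdots P_n$$
is a product of $2(2m-1)+(n-2)(2m-2)=2N$ zero divisors. We compute $z\big(e(c)\otimes e(c')\big)$.

The summands of $e(c)\otimes e(c')$ are indexed by pairs $(i,j)$, where $c$ is omitted at the $i$-th particle and $c'$ is omitted at the $j$-th. Every particle other than these carries the factor $c\otimes c'$. That factor annihilates both $Q$ and $Q'$, so only the pairs $(1,2)$ and $(2,1)$ can contribute. For $(2,1)$, the factor at the first particle is $Q'(c\otimes1)=0$. For $(1,2)$, the factors at the first, second and remaining particles are
$$Q'(1\otimes c'),\qquad Q(c\otimes1),\qquad P(c\otimes c'),$$
and each equals $\pm\,\omega\otimes\omega$. So $z\big(e(c)\otimes e(c')\big)$ is a non-zero class of top degree. Now apply~(T2) and Lemma~\ref{higher}.
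\end{proof}

The hypotheses on $b$ in Theorem~\ref{main} are there to provide spherical classes. The next statement is proved in Section~\ref{existence}.

\begin{theo}\label{twoclasses}
Let $M$ be as in one of the cases (a), (b), (c) of Theorem~\ref{main}. Take $\mathbb{F}=\mathbb{Q}$ if $k$ is odd, and $\mathbb{F}=\mathbb{F}_2$ if $k$ is even. Then $H^k(M;\mathbb{F})$ contains two linearly independent spherical classes.
\end{theo}

\begin{proof}[Proof of the formula for $\TC_s$ in Theorem~\ref{main}]
The upper bound was proved in Section~\ref{upper}. For the lower bound we check the hypotheses of Proposition~\ref{criterion} with $m=2$. Let $c,c'$ be given by Theorem~\ref{twoclasses}. By Poincar\'e duality there are $u,u'\in H^k(M)$ with $cu=c'u'=\omega$ and $cu'=c'u=0$. Then $P=\bar u\,\bar u'$ satisfies~(ii), since only its term $-u\otimes u'$ survives multiplication by $c\otimes c'$.

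The subspace $u^\perp\subset H^k(M)$ has dimension $b-1$, which exceeds $b/2$ because $b\geq3$. So the cup product does not vanish identically on $u^\perp$, and there are $a,a'\in u^\perp$, possibly equal, with $aa'=\omega$. Then
$$Q=\bar a\,\bar a'\,\bar u=\big(\omega\otimes1+1\otimes\omega-a\otimes a'-(-1)^ka'\otimes a\big)\,\bar u=u\otimes\omega-\omega\otimes u.$$
The same argument with $u'$ in place of $u$ gives $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{morse}]
The inequalities were proved in Section~\ref{upper}. The sum of the height functions on the $m$ factors of $T$ is a Morse function of the required kind. Attaching the intermediate handles of two copies of $T$, stage by stage, to disjoint parts of a single disc gives such a function on $T\#T$ as well.

Work over $\mathbb{F}_2$. Let $a(1),\ldots,a(m)\in H^*(T)$ be the spherical classes coming from the factors. The first part of Proposition~\ref{criterion}, with $c=a(1)$ and $u=a(2)\cdots a(m)$, gives the equality for $T$.

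On $T\#T$ there are two such families, $a(i)$ and $a'(i)$. Each has product $\omega$, and $a(i)a'(j)=0$ for all $i,j$. Define $c,u$ from the first family and $c',u'$ from the second, and put
$$P=\prod_{i=2}^m\overline{a(i)}\;\prod_{i=2}^m\overline{a'(i)}.$$
A non-zero term of $P$ must have all the classes $a(i)$ in one tensor factor and all the classes $a'(i)$ in the other. Therefore $P=u\otimes u'+u'\otimes u$, and
$$P(c\otimes c')=\omega\otimes\omega,\qquad P\,\bar c'=\omega\otimes u+u\otimes\omega,\qquad P\,\bar c=\omega\otimes u'+u'\otimes\omega.$$
Both parts of Proposition~\ref{criterion} apply.
\end{proof}

\section{Proof of Theorem~\ref{twoclasses}}\label{existence}

{\bf Odd $k$.} The map $S^k\to K(\mathbb{Q},k)$ is a rational homology equivalence, so every class in $H^k(M;\mathbb{Q})$ is spherical.

\medskip
For even $k$, the sphere itself is not a sufficient target. If the intersection form is definite, then no non-zero integral class of degree $k$ has square zero, so every map $M\to S^k$ is trivial in reduced cohomology. We use instead the $2$-completion $S^k\to\widehat S$ of Bousfield and Kan~\cite{BK}. This is a mod~$2$ homology equivalence, and $\pi_*(\widehat S)=\pi_*(S^k)\otimes\mathbb{Z}_2$, where $\mathbb{Z}_2$ denotes the $2$-adic integers. We write $\iota$ for the generator of $\pi_k(S^k)$ and for its image in $\pi_k(\widehat S)$. The Whitehead product on $\pi_k(\widehat S)$ is $\mathbb{Z}_2$-bilinear, because any additive map between finitely generated $\mathbb{Z}_2$-modules is $\mathbb{Z}_2$-linear.

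A basis of $H^k(M;\mathbb{Z})$ gives a homotopy equivalence
$$M\simeq\Big(\bigvee_{i=1}^bS^k\Big)\cup_\varphi e^{2k},$$
in which the inclusions $\iota_i$ of the spheres represent the dual basis. For $x=(x_1,\ldots,x_b)\in\mathbb{Z}_2^b$, let $f_x\colon\bigvee S^k\to\widehat S$ be the map with $f_x\iota_i=x_i\iota$. If $f_x\varphi=0$, then $f_x$ extends over $M$, and the reduction of $x$ mod~$2$ is a spherical class. So we need two solutions of $f_x\varphi=0$ that are independent mod~$2$.

\begin{lema}\label{isotropic}
A quadratic form on $\mathbb{Z}_2^r$, with $r\geq6$, has two zeros that are linearly independent mod~$2$.
\end{lema}

\begin{proof}
Every quadratic form in at least five variables over $\mathbb{Q}_2$ has a non-trivial zero~\cite[Chapter~IV]{Se}. Scale such a zero to a primitive vector $x$, and write $\mathbb{Z}_2^r=\mathbb{Z}_2x\oplus L$. Since $L$ has rank at least five, it contains a primitive zero too.
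\end{proof}

\noindent{\bf The case $k=2$.} Let $(q_{ij})$ be the matrix of the cup product pairing. With a suitable orientation of the top cell,
$$\varphi=\sum_iq_{ii}\,\iota_i\eta+\sum_{i<j}q_{ij}[\iota_i,\iota_j],$$
where $\eta$ is the Hopf map, normalized by $[\iota,\iota]=2\eta$; see~\cite[Chapter~V]{MH}. Hence
$$2f_x\varphi=\Big(\sum_{i,j}q_{ij}x_ix_j\Big)[\iota,\iota].$$
Since $\pi_3(\widehat S)=\mathbb{Z}_2$ is torsion-free, every $2$-adic zero of the intersection form solves $f_x\varphi=0$. We use the classification of indefinite unimodular forms and of definite ones of small rank~\cite[Chapter~II]{MH}.
\begin{itemize}
\item An even indefinite form has a hyperbolic summand. Take the two standard basis vectors of that summand.
\item An odd indefinite form is diagonal. If $b\geq3$, it has orthogonal basis vectors $v_1,v_2,v_3$ with $v_1^2=-v_2^2=-v_3^2$. Take $v_1+v_2$ and $v_1+v_3$.
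\item A definite form with $b=5$ is, up to sign, a sum of five squares. As $-7\equiv1\pmod 8$, there is a unit $\tau\in\mathbb{Z}_2$ with $\tau^2=-7$. Take $(\tau,1,1,1,2)$ and $(2,1,1,1,\tau)$.
\item For a definite form with $b\geq6$, use Lemma~\ref{isotropic}.
\end{itemize}

\noindent{\bf Even $k\geq4$.} Now $\varphi$ also has a stable part, which we remove by passing to a direct summand of corank one. The description of that part by normal bundles is due to Wall~\cite{Wa}.

For $c\in H^k(M;\mathbb{Z})$, let $\theta(c)\in\pi_{2k-1}(S^k)$ be the composite of $\varphi$ with the map $\bigvee S^k\to S^k$ representing $c$. Its stabilization is additive in $c$, and defines a homomorphism
$$\theta^{\mathrm{st}}\colon H^k(M;\mathbb{Z})\to\pi_{k-1}^{\mathrm{st}}.$$
Since $M$ is smooth and $(k-1)$-connected and $k\geq3$, the Poincar\'e dual of $c$ is represented by an embedded $k$-sphere. Let $\alpha\in\pi_{k-1}(SO(k))$ classify its normal bundle. The collapse map from $M$ to the Thom space $S^k\cup_{J\alpha}e^{2k}$ pulls the Thom class back to $\pm c$. Therefore $\theta(c)$ becomes null in the Thom space, which means that it is a multiple of $J\alpha$. It follows that $\theta^{\mathrm{st}}$ takes values in the image of the stable $J$-homomorphism. This image is cyclic by Bott periodicity. So $\theta^{\mathrm{st}}$ factors through a homomorphism to $\mathbb{Z}$, and we can choose the basis of $H^k(M;\mathbb{Z})$ with its first $b-1$ elements in the kernel of $\theta^{\mathrm{st}}$.

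By Hilton's theorem on the homotopy groups of a wedge of spheres,
$$\varphi=\sum_i\iota_i\varphi_i+\sum_{i<j}q_{ij}[\iota_i,\iota_j],$$
where $q_{ij}\in\mathbb{Z}$ and $\varphi_i$ is the value of $\theta$ on the $i$-th basis element. For $i<b$, the class $\varphi_i$ is stably trivial. The kernel of the stabilization map on $\pi_{2k-1}(S^k)$ is generated by $[\iota,\iota]$, so $\varphi_i=q_{ii}[\iota,\iota]$ for some integer $q_{ii}$. For $x=(x_1,\ldots,x_{b-1},0)$ we get
$$f_x\varphi=\Big(\sum_{1\leq i\leq j\leq b-1}q_{ij}x_ix_j\Big)[\iota,\iota].$$
Since $b-1\geq6$, Lemma~\ref{isotropic} gives the two required solutions. This completes the proof of Theorem~\ref{twoclasses}, and hence of Theorem~\ref{main}.\qed

\section{The case of small $b$}\label{small}

Let $M$ be any manifold as in the first sentence of Theorem~\ref{main}. When $k$ is even and there are few particles, rational coefficients are enough, and the conditions on $b$ can be dropped.

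\begin{proposition}\label{few}
If $k$ is even and $2\leq n\leq b+1$, then $\TC_s(\F(M,n))=s(n+1)$ for all $s\geq2$.
\end{proposition}

\begin{proof}
Choose pairwise orthogonal classes $v(2),\ldots,v(n)\in H^k(M;\mathbb{Q})$ with non-zero squares. Put $v(1)=1$ and $a=v(2)$, and let
$$e=\det\big(v(j)_i\big)_{1\leq i,j\leq n}\in H^*(M^n;\mathbb{Q}).$$
Represent the $v(j)$ by Sullivan's polynomial forms on $\operatorname{Sing}(M)$. These forms have even degree, so they commute. On each diagonal, the resulting matrix of forms has two equal rows. Thus $e$ vanishes on $\mathcal{D}(M)$, and hence on $D(M)$. Consider
$$y=a_1^2\prod_{j=2}^nv(j)_j\qquad\mbox{and}\qquad z=\overline{a_1}^{\,4}\prod_{j=2}^n\overline{v(j)_j}^{\,2}.$$
We have $\bar a^4=6a^2\otimes a^2$ and $\bar v^2=v^2\otimes1-2v\otimes v+1\otimes v^2$. So, in both $ye$ and $z(e\otimes e)$, a term of a determinant can contribute only if it places $v(1)$ at the first particle. By orthogonality, only the diagonal term then contributes. Both products are therefore non-zero classes of top degree. Apply~(T1), (T2) and Lemma~\ref{higher} with $N=n+1$, together with the upper bound of Section~\ref{upper}.
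\end{proof}

This range cannot be enlarged using rational classes from $M^n$. The class $\Delta_{ij}$ dual to the diagonal $x_i=x_j$ vanishes on $\F(M,n)$. Multiplying it by $\omega_i$, and by $u_i$ for $u\in H^k(M)$, gives the relations
$$\omega_i\omega_j=0\qquad\mbox{and}\qquad\omega_iu_j+u_i\omega_j=0.$$
They show that, in degree $k(n+1)$, the image of $H^*(M^n)$ is spanned by the products with $\omega$ at the first particle and a class of degree $k$ at each other particle, and that the image is zero in higher degrees. Three applications of the second relation give $\omega_1u_iv_j=-\omega_1v_iu_j$ for distinct $i,j\geq2$. Over $\mathbb{Q}$, the image in degree $k(n+1)$ is therefore a quotient of $\Lambda^{n-1}H^k(M;\mathbb{Q})$, and it is zero for $n>b+1$. This is the reason for working in characteristic $2$ when $k$ is even.

\medskip
The proof in Section~\ref{zero} gives $\TC_s(\F(M,n))=s(n+1)$ whenever $b\geq3$ and there are two independent spherical classes. For example, this holds if $b\geq3$ and $M$ has $S^k\times S^k$ as a connected summand. Apart from such cases, we have not determined $\TC_s(\F(M,n))$ for odd $k$ with $b\leq2$, nor for even $k$ with $n>b+1$ when $M$ falls outside items~(a) and~(c) of Theorem~\ref{main}. In dimension four, the manifolds left are those with $b\leq2$ and the definite ones with $b\in\{3,4\}$.

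\end{document}
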